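\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Vector fields on projective Stiefel manifolds]{Vector fields on projective
Stiefel manifolds\\ and the exact range of the stable lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized vector field problem supplies a lower bound $k_{n,r}$ for the stable
span of the projective Stiefel manifold $X_{n,r}$, $2\le r<n$. We show that $k_{n,r}$
is also a lower bound for the span, except precisely when $r=2$ and $n\geq 9$ is odd.
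The main theorem of Byun, Korba\v s and Zvengrowski asserts the bound in some of these
exceptional cases and is therefore false as stated: for instance, $X_{13,2}$ has span
$7$, not $13$. All the true cases are proved by short elementary arguments, without the
Browder-Dupont invariant. The counterexamples arise because, for odd $n$, $X_{n,2}$
bounds a manifold of Euler characteristic one.
\end{abstract}

\maketitle

\section{Introduction, notation, and statement of the results}

For a real vector bundle $\alpha$, let $\spn(\alpha)$ be the largest number of sections
of $\alpha$ that are linearly independent at every point. We write $\varepsilon$ for the
trivial line bundle, $k\alpha$ for the sum of $k$ copies of $\alpha$, and $\approx$ for
isomorphism. The span and the stable span of a closed connected smooth manifold $M$ with
tangent bundle $\tau_M$ are
\[ \spn(M)=\spn(\tau_M),\qquad \spn^0(M)=\spn(\tau_M\oplus\varepsilon)-1; \]
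see the surveys \cite{KZ1}, \cite{sankaran}. By the Hurwitz-Radon construction, the
sphere $S^{m-1}$ carries $\rho(m)-1$ orthonormal vector fields, where $\rho(m)=2^c+8d$
if $m$ is an odd multiple of $2^{c+4d}$ and $0\le c\le 3$.

The points of the projective Stiefel manifold $X_{n,r}$, $r<n$, are the orthonormal
$r$-frames $[v_1,\dots,v_r]$ in $\mathbb R^n$, taken up to a common sign. Its dimension
is $nr-\binom{r+1}{2}$, and $X_{n,1}$ is the real projective space $P^{n-1}$. Let
$\xi_{n-1}$ be the Hopf line bundle over $P^{n-1}$; all its pullbacks will be called
$\xi$. Over $X_{n,r}$ each $v_i$ spans a copy of $\xi$, so the orthogonal complement
$\beta_{n,r}$ of the frame satisfies
\begin{equation}\label{beta}
r\xi\oplus\beta_{n,r}\approx n\varepsilon .
\end{equation}
The tangent bundle $\tau_{n,r}$ of $X_{n,r}$ is stably isomorphic to $nr\xi$
(\cite{lam}; a proof is included in \S2). Hence
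\begin{equation}\label{k}
\spn^0(X_{n,r})\ \geq\ k_{n,r}:=\spn(nr\xi_{n-1})-\binom{r+1}{2}.
\end{equation}

Korba\v s and Zvengrowski \cite{KZ2} proved that $\spn(X_{n,r})\geq k_{n,r}$ unless
$r=2$ and $n$ is odd. It has been conjectured that this exception is unnecessary, and
even that the span of $X_{n,r}$ always equals its stable span (Conjectures B and A in
\cite{sankaran}). The main theorem of Byun, Korba\v s and Zvengrowski
\cite[Theorem A]{BKZ} asserts the inequality in the cases of \cite{KZ2}, for $X_{3,2}$,
and for all $X_{n,2}$ with $n$ odd and $\chi(n)=0$. Here $\chi(n)\in\mathbb Z/2$ is the
top coefficient of the Wu class $Sq^{-1}w(-2n\xi_{n-1})$. By \cite[(5.7)]{BKZ} it
vanishes for $n=5,7,9,13,15,17,19$. The argument for these $n$ goes through S-duality
and the Browder-Dupont invariant.

That theorem cannot be proved at its stated strength, because it is false. We prove it
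in every case in which it is true, and disprove it in all the others.

\begin{thmA}
Let $2\le r<n$. The inequality $\spn(X_{n,r})\geq k_{n,r}$ holds if and only if one of
the following is satisfied:
\begin{itemize}
\item[(a)] $r>2$,
\item[(b)] $r=2$ and $n$ is even,
\item[(c)] $r=2$ and $n=3$, $5$ or $7$.
\end{itemize}
\end{thmA}

The proof of sufficiency uses only stability of vector bundles, vector fields on $S^3$
and $S^7$, and the cross product in $\mathbb R^7$. Necessity comes from the next result,
whose bound grows at most logarithmically in $n$, whereas $k_{n,2}\geq n-2$.

\begin{thmB}
If $n\geq 3$ is odd, then $\spn(X_{n,2})\le \rho(2(n^2-1))-1$.
\end{thmB}

\begin{example}
It is stated after Example 1.2 of \cite{BKZ} that $\spn(X_{13,2})=k_{13,2}=13$.
Theorem B gives $\spn(X_{13,2})\le 8$. Proposition \ref{seven}, which is independent of
Theorem B and needs only Steenrod squares, gives the exact value $7$.
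\end{example}

Thus both conjectures fail for $X_{n,2}$ whenever $n\geq9$ is odd. For these $n$ the
bundle $\sigma_{n,2}$ of \cite{BKZ}, which has $k_{n,2}$ independent sections, is not
isomorphic to $\tau_{n,2}$; so \cite[Theorem B]{BKZ} is also false as stated.
Remark \ref{wu} indicates what appears to be the cause.

The methods are classical. The treatment of (a) and (b) is the destabilization trick of
\cite{KZ2} and \cite[\S2]{BKZ}, arranged to cover both cases at once; that it applies to
(b) is remarked in \cite{BKZ}. Lemma \ref{sphere} is a standard fact, in the spirit of
Bredon and Kosi\'nski \cite{BK} (see also \cite[\S20]{koschorke}). Lemma \ref{N} is
Koschorke's singularity construction \cite{koschorke}, applied to a manifold with
boundary. The use of the real $K$-theory of a projective space to obstruct vector fields
goes back to Adams \cite{adams} and Atiyah and Dupont \cite{AD}, and our calculation is
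modelled on that of $J(P^k)$ in \cite{adamsJ}. What we add is the application of these
ideas to the tangent disk bundle of $P^{n-1}$. We know of no earlier source for
Theorem B or for the necessity in Theorem A.

Sufficiency in Theorem A is proved in \S2. In \S3 we construct the singularity manifold
and obtain the first counterexamples. In \S4 we prove Theorem B and complete the proof
of Theorem A.

\section{Destabilization and the cases in which the bound holds}

By \emph{stability} we mean the following two facts about vector bundles of rank greater
than $d$ over a $d$-dimensional complex. Each has a nowhere zero section, and two of the
same rank are isomorphic as soon as they are stably isomorphic. The first fact gives
\begin{equation}\label{easy}
k_{n,r}\geq \dim(X_{n,r})-(n-1)\geq 0,\qquad\text{in particular}\quad k_{n,2}\geq n-2 .
\end{equation}

Let $r\geq2$, and let $q:X_{n,r}\to X_{n,r-1}$ forget the last vector. The assignment
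$[v_1,\dots,v_r]\mapsto v_1\otimes v_r$ identifies $X_{n,r}$ with the sphere bundle of
$\gamma=\xi\otimes\beta_{n,r-1}$. If $\omega$ is the bundle of vectors tangent to the
fibres, then
\begin{equation}\label{fibre}
\tau_{n,r}\approx q^*\tau_{n,r-1}\oplus\omega,\qquad
\omega\oplus\varepsilon\approx q^*\gamma .
\end{equation}
By \eqref{beta}, both $\gamma$ and $\tau_{n,1}\approx\xi\otimes\beta_{n,1}$ are stably
$n\xi$. Induction on $r$ now shows that $\tau_{n,r}$ is stably $nr\xi$.

\begin{proposition}\label{ab}
If $r>2$, or if $r=2$ and $n$ is even, then $\spn(X_{n,r})\geq k_{n,r}$.
\end{proposition}

\begin{proof}
The base $X_{n,r-1}$ has a nowhere zero vector field: rotate $v_1,v_2$ in their plane if
$r>2$, and use multiplication by $i$ on $\mathbb R^n=\mathbb C^{n/2}$ if $r=2$. Write
$\tau_{n,r-1}\approx\tau'\oplus\varepsilon$. Then \eqref{fibre} gives
$\tau_{n,r}\approx q^*(\tau'\oplus\gamma)$.

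By the definition of $k_{n,r}$, the bundle $nr\xi$ over $X_{n,r-1}$ is stably isomorphic
to a bundle $\alpha\oplus k_{n,r}\varepsilon$ of rank $\dim(X_{n,r})$. The bundle
$\tau'\oplus\gamma$ has the same rank and the same stable class. As this rank exceeds
$\dim(X_{n,r-1})$, the two are isomorphic.
\end{proof}

\begin{lemma}\label{sphere}
For a closed connected $d$-manifold $M$,
\[ \spn(M)\geq\min\{\spn^0(M),\ \rho(d+1)-1\}. \]
\end{lemma}

\begin{proof}
Call the minimum $k$. Let $e_0,\dots,e_k$ be orthonormal sections of
$\tau_M\oplus\varepsilon$, and let $s$ be the unit section of $\varepsilon$. The
complement of a disk $D\subset M$ has the homotopy type of a complex of dimension less
than $d$, so over it the unit sections $e_0$ and $s$ are homotopic. Deforming the frame,
we may assume that $e_0=s$ outside the interior of $D$.

Trivialize $\tau_M\oplus\varepsilon$ over $D$ so that $e_0,\dots,e_k$ are constant. Then
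$s$ becomes a map $(D,\partial D)\to(S^d,e_0)$. The Hurwitz-Radon fields assign to each
$u\in S^d$ an orthonormal $(k+1)$-frame $g(u)$ with first vector $u$. Conjugating by an
orthogonal transformation, we arrange that $g(e_0)=(e_0,\dots,e_k)$. Replace the frame
over $D$ by $g\circ s$. The new frame has first vector $s$ everywhere, so its other $k$
vectors are tangent to $M$.
\end{proof}

\begin{proposition}\label{c}
If $n=3$, $5$ or $7$, then $\spn(X_{n,2})\geq k_{n,2}$.
\end{proposition}

\begin{proof}
For $n=3,5$ the dimension is $d=3,7$, so $\rho(d+1)-1=d$, and the claim follows from
Lemma \ref{sphere} and \eqref{k}.

Let $n=7$ and $\beta=\beta_{7,2}$. In \eqref{fibre} we have $\gamma\approx\tau_{7,1}$
and $\omega\approx\xi\otimes\beta$, whence
$\tau_{7,2}\approx\varepsilon\oplus2(\xi\otimes\beta)$. The cross product
$v_1\times v_2$ is a unit section of $\beta$; let $\delta$ be its orthogonal complement
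in $\beta$. The map $u\mapsto v_1\times u$ is an orthogonal complex structure on
$v_1^\perp$. It preserves the plane of $v_2$ and $v_1\times v_2$, hence also $\delta$.
Thus $v_1\otimes u\mapsto v_1\times u$ is an isomorphism $\xi\otimes\delta\to\delta$,
and by \eqref{beta}
\[ \tau_{7,2}\approx\varepsilon\oplus2\xi\oplus2\delta
\approx(2\xi\oplus\beta)\oplus\delta\approx7\varepsilon\oplus\delta . \]
Since $\binom{14}{6}=3003$ is odd, $w_6(14\xi_6)\neq0$, and so $k_{7,2}\le 8-3=5$.
\end{proof}

\section{A singularity manifold and the first counterexamples}

In the rest of the paper $n$ is odd. We denote by $\zeta$ the Hopf line bundle over an
auxiliary projective space $P^k$, and also its pullbacks.

\begin{lemma}\label{N}
Suppose that $\spn(X_{n,2})\geq k\geq1$. Then for some $l$ there are a closed
$k$-dimensional submanifold $N\subset P^k\times\mathbb R^{8l}$ and a line bundle $\xi$
over $N$ such that:
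\begin{itemize}
\item[(i)] each regular value of the projection $f:N\to P^k$ has an odd number of
preimages;
\item[(ii)] the normal bundle $\nu$ of $N$ satisfies
\begin{equation}\label{nu}
\nu\oplus2n\xi\oplus2\zeta\approx 2n(\xi\otimes\zeta)\oplus(8l+2)\varepsilon .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Let $W$ be the disk bundle of $\tau_{n,1}$ over $P^{n-1}$. Then $\partial W=X_{n,2}$,
and $\tau_W$ is the pullback of $2\tau_{n,1}$, so $\tau_W=2n\xi-2$ in $KO(W)$. Since $n$
is odd, $W\simeq P^{n-1}$ has Euler characteristic $1$.

Along $\partial W$, let $s_0$ be the outward normal and let $s_1,\dots,s_k$ be
independent vector fields tangent to $\partial W$. Restricting the linear map
$(z_0,\dots,z_k)\mapsto\sum z_is_i$ to the lines in $\mathbb R^{k+1}$ gives a nowhere
zero section of $\Hom(\zeta,\tau_W)\approx\zeta\otimes\tau_W$ over
$P^k\times\partial W$. Extend it to a section $s$ over $P^k\times W$ transverse to zero,
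and let $N$ be the zero set. This is a closed $k$-manifold whose normal bundle in
$P^k\times W$ is $\zeta\otimes\tau_W$. Embed $W$ in $\mathbb R^{8l}$, with $8l>k$. Then
in $KO(N)$
\[ \nu=\zeta\tau_W+(8l-\tau_W)=8l+(\zeta-1)(2n\xi-2), \]
and (ii) follows by stability.

If $z\in S^k$ represents a regular value of $f$, then evaluating $s$ at $z$ gives a
vector field on $W$ with nondegenerate zeros, one for each point of $f^{-1}[z]$. On
$\partial W$ this field is $\sum z_is_i$. A path in $S^k$ from $z$ to $(1,0,\dots,0)$
deforms it there, through nowhere zero fields, to the outward normal. By the
Poincar\'e-Hopf theorem the indices $\pm1$ of its zeros add up to $1$. This proves (i).
\end{proof}

Cohomology will have coefficients in $\mathbb Z/2$. With $x=w_1(\xi)$ and
$h=w_1(\zeta)$, the formula \eqref{nu} gives
\begin{equation}\label{w}
w(\nu)=\frac{(1+x+h)^{2n}}{(1+x)^{2n}(1+h)^2}
=\Bigl(1+\frac{h^2}{1+x^2}\Bigr)^{n}(1+h^2)^{-1}.
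\end{equation}
Let $c:P^k_+\wedge S^{8l}\to T(\nu)$ be the collapse onto the Thom space of $\nu$. Let
$U$ and $U_0$ be the Thom classes of $\nu$ and of the bundle $8l\varepsilon$ over $P^k$.
The Gysin homomorphism $f_*:H^i(N)\to H^i(P^k)$ is defined by
\begin{equation}\label{gysin}
c^*(yU)=f_*(y)\,U_0 .
\end{equation}
It is $H^*(P^k)$-linear, and $f_*(1)=1$ by (i). Since $Sq\,U=w(\nu)U$ and
$Sq\,U_0=U_0$, applying $Sq$ to \eqref{gysin} yields Wu's relation
\begin{equation}\label{RR}
f_*\bigl(w(\nu)\,Sq\,y\bigr)=Sq\,f_*(y).
\end{equation}

\begin{proposition}\label{seven}
If $n\equiv5\pmod 8$ and $n\geq13$, then $\spn(X_{n,2})=7<k_{n,2}$.
\end{proposition}

\begin{proof}
We have $k_{n,2}\geq n-2\geq 11$ and $\rho(2n-2)=8$, so the span is at least $7$ by
Lemma \ref{sphere} and \eqref{k}. Suppose it is at least $8$, and apply Lemma \ref{N}
with $k=8$. Put $u=h^2/(1+x^2)$. Since $\dim N=8$, we have
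$(1+u)^n=(1+u)^5=(1+u)(1+h^8)$, and \eqref{w} becomes
\begin{align*}
w(\nu)&=(1+h^8)\Bigl(1+\frac{h^2x^2}{(1+h^2)(1+x^2)}\Bigr)\\
&=1+h^2x^2+(h^2x^4+h^4x^2)+(h^2x^6+h^4x^4+h^6x^2+h^8).
\end{align*}
Write $f_*(x^i)=a_ih^i$ with $a_i\in\mathbb Z/2$. For $y=1$, the terms of degrees
$4,6,8$ in \eqref{RR} give
\[ a_2=0,\qquad a_4+a_2=0,\qquad a_6+a_4+a_2+1=0 . \]
Thus $a_4=0$ and $a_6=1$. For $y=x^3$, the terms of degree at most $6$ in \eqref{RR}
give
\[ f_*(x^3+x^4+x^5+x^6)=a_3(h^3+h^4+h^5+h^6). \]
Thus $a_4=a_3=a_6$, a contradiction.
\end{proof}

\section{The calculation in real $K$-theory}

To reach all odd $n$ we replace $Sq$ by the Adams operation $\psi^3$. This is a natural
ring endomorphism of $KO$ that fixes every real line bundle. Two standard results are
needed.

First, by \cite[Theorem 7.4]{adams},
\begin{equation}\label{KO}
KO(P^k)=\mathbb Z[\zeta]/\bigl(\zeta^2-1,\ 2^{\varphi(k)}(\zeta-1)\bigr),
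\end{equation}
where $\varphi(k)$ counts the integers $i\equiv0,1,2,4\pmod8$ with $0<i\le k$. In
particular, $\psi^3$ is the identity on $KO(P^k)$. Directly from the definitions,
$\varphi(k)\geq(k-1)/2$, and $2^{\varphi(k)}$ divides $m$ if and only if
$k\le\rho(m)-1$.

Second, an oriented bundle $\eta$ of rank $2m$ has a cannibalistic class $\theta(\eta)$
in $KO$, induced by the virtual real representation of $SO(2m)$ with character
$\prod_{i=1}^m(z_i+1+z_i^{-1})$. If $\eta$ is a spin bundle of rank divisible by $8$,
then it has a Thom class $U$ in $KO$-theory, and $\psi^3U=\theta(\eta)U$
(\cite[\S5]{adamsJ}, \cite{bott}). The character shows that $\theta$ is independent of
the orientation, takes sums to products, and satisfies $\theta(2L)=1+2L$ for a real line
bundle $L$.

\begin{proof}[Proof of Theorem B]
Suppose that $\spn(X_{n,2})\geq k\geq1$, and take $N$ from Lemma \ref{N}. By \eqref{w},
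$w_1(\nu)=0$ and $w_2(\nu)=(n+1)h^2=0$, so $\nu$ is a spin bundle. The formula
\eqref{gysin}, read in $KO$-theory, therefore defines a $KO(P^k)$-linear map
$f_*:KO(N)\to KO(P^k)$. Restriction to a regular value of $f$ shows that the virtual
rank of $f_*(1)$ is a sum of signs, one for each preimage. Hence this rank is odd.

Applying $\psi^3$ to \eqref{gysin} and $\theta$ to \eqref{nu}, we obtain
\begin{gather*}
f_*\bigl(\theta(\nu)\,\psi^3y\bigr)=3^{4l}f_*(y),\\
\theta(\nu)(1+2\xi)^n(1+2\zeta)=3^{4l+1}(1+2\xi\zeta)^n .
\end{gather*}
Take $y=(1\pm\xi)(1+2\xi)^n(1+2\zeta)$, which is fixed by $\psi^3$. As $KO(P^k)$ has no
$3$-torsion, we may cancel $3^{4l}$ to get
\begin{equation}\label{main}
3f_*\bigl((1\pm\xi)(1+2\xi\zeta)^n\bigr)=f_*\bigl((1\pm\xi)(1+2\xi)^n(1+2\zeta)\bigr).
\end{equation}

By \eqref{KO}, the substitution $\zeta\mapsto-1$ is a ring homomorphism
$KO(P^k)\to\mathbb Z/2^{\varphi(k)+1}$. Let $\lambda$ be its composite with $f_*$. Then
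$\lambda(\zeta y)=-\lambda(y)$ for all $y$, and $\lambda(1)$ is odd. Also
$\xi(1\pm\xi)=\pm(1\pm\xi)$. So in \eqref{main} we may replace $f_*$ by $\lambda$,
$\zeta$ by $-1$, and $\xi$ inside the $n$-th powers by $\pm1$. Since $n$ is odd, the
result is
\[ (3^{n-1}-1)\,\lambda(1+\xi)=0,\qquad(3^{n+1}-1)\,\lambda(1-\xi)=0
\qquad\text{in }\mathbb Z/2^{\varphi(k)+1}. \]
Now $\lambda(1+\xi)+\lambda(1-\xi)=2\lambda(1)\equiv2\pmod4$, so one of the two summands
is not divisible by $4$. Consequently $2^{\varphi(k)}$ divides $3^{n-1}-1$ or
$3^{n+1}-1$. For even $j>0$, the numbers $3^j-1$ and $4j$ are divisible by the same
powers of $2$. Both $4(n-1)$ and $4(n+1)$ divide $2(n^2-1)$. Hence $2^{\varphi(k)}$
divides $2(n^2-1)$, that is, $k\le\rho(2(n^2-1))-1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Sufficiency is Propositions \ref{ab} and \ref{c}. It remains to show that
$\spn(X_{n,2})<k_{n,2}$ for odd $n\geq9$.

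The largest power of $2$ dividing $2(n^2-1)$ is at most $4(n+1)$. For $n\geq17$ we have
$2^{\varphi(n-2)}\geq2^{(n-3)/2}>4(n+1)$, so Theorem B and \eqref{easy} give
$\spn(X_{n,2})<n-2\le k_{n,2}$. The other four values are settled by Theorem B and the
following table.
\[
\begin{array}{|c|c|c|c|c|}
\hline
n & 9 & 11 & 13 & 15\\ \hline
\rho(2(n^2-1))-1 & 9 & 8 & 8 & 11\\ \hline
\text{lower bound for }k_{n,2} & 13 & 9 & 11 & 13\\ \hline
\end{array}
\]
The last row comes from \eqref{easy} for $n\geq11$. For $n=9$, the bundle $16\xi_8$ is
trivial by \eqref{KO} and stability, so $k_{9,2}\geq16-3$.
\end{proof}

\begin{remark}\label{wu}
The discrepancy with \cite{BKZ} appears to come from two conventions for Wu classes;
nothing above depends on this explanation. In Browder's theory \cite{browder}, which
underlies the Browder-Dupont invariant \cite{suth}, the Wu class of a bundle $\eta$ is
given by $Sq^{-1}U=v(\eta)U$. Thus $v(\eta)=Sq^{-1}w(-\eta)$, and the classical Wu class
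of a manifold is that of its \emph{normal} bundle. The computations in \cite{BKZ} use
$Sq^{-1}w(\eta)$ instead.

The proof in \cite[\S5]{BKZ} requires $v_{n-1}(-2n\xi_{n-1})=0$. In Browder's
convention, and for $n$ odd, this class is the square of the classical middle Wu class
of $P^{n-1}$, which is $w_{n-1}(P^{n-1})\neq0$. If $\chi(n)$ is redefined accordingly,
then $\chi(n)=1$ for every odd $n$. Part (c) of \cite[Theorem A]{BKZ} then reduces to
$n=3$, and the theorem so amended is proved in full in \S2.
\end{remark}

\begin{thebibliography}{99}

\bibitem{adams}
Adams,~J.F., Vector fields on spheres, Ann.~of Math.~75 (1962), 603-632.

\bibitem{adamsJ}
Adams,~J.F., On the groups $J(X)$ II, Topology 3 (1965), 137-171.

\bibitem{AD}
Atiyah,~M.F., Dupont,~J.L., Vector fields with finite singularities,
Acta Math.~128 (1972), 1-40.

\bibitem{bott}
Bott,~R., Lectures on $K(X)$, W.A.~Benjamin, New York 1969.

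\bibitem{BK}
Bredon,~G.E., Kosi\'nski,~A., Vector fields on $\pi$-manifolds,
Ann.~of Math.~84 (1966), 85-90.

\bibitem{browder}
Browder,~W., The Kervaire invariant of framed manifolds and its generalization,
Ann.~of Math.~90 (1969), 157-186.

\bibitem{BKZ}
Byun,~Y., Korba\v s,~J., Zvengrowski,~P., Vector fields on projective Stiefel manifolds
and the Browder-Dupont invariant, arXiv:2011.10761 (2020).

\bibitem{KZ1}
Korba\v s,~J., Zvengrowski,~P., The vector field problem: a survey with emphasis on
specific manifolds, Exposition.~Math.~12 (1994), 3-30.

\bibitem{KZ2}
Korba\v s,~J., Zvengrowski,~P., On sectioning tangent bundles and other vector bundles,
Rend.~Circ.~Mat.~Palermo (II), Supplemento 39 (1996), 85-104.

\bibitem{koschorke}
Koschorke,~U., Vector Fields and Other Vector Bundle Morphisms - A Singularity Approach,
Lecture Notes in Math.~847, Springer-Verlag, Berlin 1981.

\bibitem{lam}
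Lam,~K.Y., A formula for the tangent bundle of flag manifolds and related manifolds,
Trans.~Amer.~Math.~Soc.~213 (1975), 305-314.

\bibitem{sankaran}
Sankaran,~P., The vector field problem for homogeneous spaces, arXiv:1811.12126 (2018).

\bibitem{suth}
Sutherland,~W.A., The Browder-Dupont invariant,
Proc.~London Math.~Soc.~(3) 33 (1976), 94-112.

\end{thebibliography}
\end{document}
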